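\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\theoremstyle{plain}
\newtheorem*{teon}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Lorentzian metrics without periodic causal geodesics]{Open sets of Lorentzian metrics without periodic causal geodesics on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the topology of a compact Lorentzian manifold does not force the existence of a periodic timelike or lightlike geodesic, even for generic metrics. Every compact manifold of dimension at least four with zero Euler characteristic, and every compact orientable $3$-manifold, carries a non-empty $C^1$-open set of Lorentzian metrics with no periodic causal geodesic. For these metrics the lengths of all timelike geodesics are uniformly bounded. The result applies in particular to the spheres $\Sph^3,\Sph^5,\dots$ We also show that, on the same manifolds, the number of periodic causal geodesics can be any prescribed natural number.
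\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Lyusternik and Fet, a compact Riemannian manifold always contains a periodic geodesic. Since a compact Lorentzian manifold always contains closed timelike curves, most attempts at a Lorentzian version of this theorem have looked for a periodic \emph{timelike} geodesic. Tipler \cite{Ti} found one when some covering has a compact Cauchy hypersurface, and Galloway \cite{Ga1} found one in every stable free timelike homotopy class. Further criteria are due to Guediri \cite{Gu}, to S\'anchez \cite{Sa}, who settled the static case, and to Costa e Silva, Flores and Honorato \cite{CFH}. Flores, Javaloyes and Piccione \cite{FJP} proved that it suffices to have a Killing vector field which is timelike at one point. Their theorem applies also to simply connected manifolds. On compact surfaces no assumption is needed to obtain a closed causal (i.e., timelike or lightlike) geodesic, see \cite{Ga2,Su} and Remark~\ref{rem:surfaces}.

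In the opposite direction, Galloway \cite{Ga2} constructed a metric on the $3$-torus with no closed causal geodesic, and Guediri \cite{Gu} gave flat examples with no closed timelike geodesic. Allout, Belkacem and Zeghib \cite{ABZ} found locally homogeneous metrics with no periodic geodesic at all on compact quotients of $\mathrm{SL}(2,\R)$ and $\mathrm{Sol}$, answering a question recorded in \cite{BM}. Recently, Allout and Chaib \cite{AC} obtained complete metrics on quotients of $\mathrm{Sol}$ whose periodic geodesics are all spacelike. These examples depend on local symmetries and live on a few special manifolds with infinite fundamental group. They leave open whether periodic causal geodesics must exist on other manifolds, for instance on spheres, and whether they exist for a generic metric.

In this paper we answer both questions in the negative. Recall that a compact manifold admits a Lorentzian metric if and only if its Euler characteristic vanishes.

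\begin{teon}
Let $M$ be a compact manifold of dimension $n\ge3$ with $\chi(M)=0$. If $n=3$, assume that $M$ is orientable. Then there exist a non-empty $C^1$-open set $\mathcal U$ of smooth time-orientable Lorentzian metrics on $M$ and a constant $L$ such that, for every $g\in\mathcal U$:
\begin{itemize}
\item[(a)] $(M,g)$ has no periodic timelike geodesic and no periodic lightlike geodesic;
\item[(b)] every timelike geodesic of $(M,g)$ has length at most $L$.
\end{itemize}
\end{teon}

A non-constant geodesic $\gamma:\R\to M$ is \emph{periodic} if $\gamma(t+T)=\gamma(t)$ for some $T>0$ and all $t$. A lightlike geodesic which retraces itself with a rescaled velocity, called weakly closed in \cite{ABZ}, is incomplete and is not periodic.

As far as we know, the Theorem gives the first simply connected compact Lorentzian manifolds without periodic timelike geodesics. It may be compared with the counterexamples of Wilson \cite{Wi} and Kuperberg \cite{Ku} to the Seifert conjecture. For non-singular vector fields on a compact manifold, however, the closing lemma prevents the absence of periodic orbits from being stable under perturbation.

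The proof combines two mechanisms. The first is a vector field $Y$ such that $\Lie_Yg$ is positive on causal vectors, which makes $g(Y,\dot\gamma)$ strictly increasing along causal geodesics. Monotone quantities of this kind appear in the Euler--Arnold equations of \cite{ABZ,AC}. The second is a function which increases along causal curves away from a few regions, and confines the closed causal curves to these regions. The field $Y$ is then needed only there.

The basic region is the complement of the figure-eight knot. On it, $Y$ is given by Smale's ``derived from Anosov'' modification \cite{Sm} of a suspension flow, a flow also used by Franks and Williams \cite{FW}. The key step (Proposition~\ref{prop:solid}) places two copies of this region inside a solid torus, and so destroys an isolated periodic timelike geodesic without creating any other periodic causal geodesic. We pass to general manifolds by means of Asimov's round handle decompositions \cite{As} when $n\ge4$, and of the universality of the figure-eight knot \cite{HLM} when $n=3$.

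The Theorem is proved in Section~\ref{sec:proof}. In Section~\ref{sec:number} we prescribe the number of periodic causal geodesics and give some examples. In Section~\ref{sec:final} we observe that neither the bound $n\ge3$ nor the $C^1$ topology can be improved, and we list the questions that remain open.

\section{Proof of the Theorem}\label{sec:proof}

\subsection{Preliminaries on light cones}
Manifolds are smooth and connected, and have no boundary unless the context indicates otherwise. Lorentzian metrics have signature $(-,+,\dots,+)$ and are time-oriented. Causal vectors are non-zero, and causal curves are piecewise smooth and future directed. A function $f$ is \emph{temporal} on a set if $\dd f(v)>0$ for all future causal vectors $v$ based on that set. A \emph{widening} of $g$ is a Lorentzian metric $g^+$ for which every future $g$-causal vector is future timelike.

\begin{lem}\label{lem:wide}
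Let $\mathcal O\subset TM\setminus0$ be an open set, invariant under positive scalings, which contains all future $g$-causal vectors. Then $g$ has a widening whose future causal vectors lie in $\mathcal O$.
\end{lem}
\begin{proof}
Fix a Riemannian metric $h$. Over a given compact set, $g-\delta h$ has the required properties for all sufficiently small $\delta>0$. Hence it has them everywhere if $\delta$ is a sufficiently small positive function.
\end{proof}

In particular, finitely many strict homogeneous inequalities, each valid for the future causal vectors based on some closed set, remain valid for a suitable widening.

\begin{lem}\label{lem:extend}
Let $f$ be a function without critical points on a manifold $W$, possibly with boundary. Suppose that a Lorentzian metric for which $f$ is temporal is given near a closed set $B\subset W$. Then there is a Lorentzian metric on $W$ for which $f$ is temporal, and which agrees with the given one near $B$.
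\end{lem}
\begin{proof}
The metrics for which $f$ is temporal correspond bijectively to the triples $(\kappa,Z,h)$, where $\kappa$ is a positive function, $Z$ is a vector field with $\dd f(Z)=1$, and $h$ is a positive definite inner product on $\ker\dd f$. The correspondence is
\[g(v,v)=-\kappa\,\dd f(v)^2+h\big(v-\dd f(v)Z,\,v-\dd f(v)Z\big).\]
The conditions on the triple are convex, so we can use a partition of unity.
\end{proof}

\subsection{Dispersive metrics and geodesics}

\begin{defin}\label{def:disp}
A Lorentzian manifold $(M,g)$ is \emph{dispersive} if there exist a widening $g^+$, a compact set $A\subset M$ and a vector field $Y$ such that:
\begin{itemize}
\item[(i)] every closed $g^+$-causal curve is contained in $A$;
\item[(ii)] $(\Lie_Yg)(v,v)>0$ for every $g$-causal vector $v$ based on $A$.
\end{itemize}
\end{defin}

Along any geodesic $\gamma$ one has
\begin{equation}\label{eq:mono}
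\frac{\dd}{\dd t}\,g(Y,\dot\gamma)=\tfrac12(\Lie_Yg)(\dot\gamma,\dot\gamma).
\end{equation}
Thus a dispersive manifold has no periodic causal geodesic.

\begin{prop}\label{prop:open}
If $(M,g)$ is compact and dispersive, then $g$ has a $C^1$-neighborhood $\mathcal U$ for which \emph{(a)} and \emph{(b)} of the Theorem hold.
\end{prop}
\begin{proof}
Fix a Riemannian metric $h$, with norm $|\cdot|$. By Lemma~\ref{lem:wide} there is a widening $g^0$ of $g$ such that $g^+$ is a widening of $g^0$. By compactness, there are an open set $U\supset A$, constants $c,C>0$ and a $C^1$-neighborhood $\mathcal U$ of $g$ such that every $g'\in\mathcal U$ has the following properties: $g^0$ is a widening of $g'$; $|g'(v,w)|\le C|v||w|$; and
\[(\Lie_Yg')(v,v)\ge 2c|v|^2\quad\text{for all $g'$-causal vectors $v$ based on $U$.}\]
Each $g'\in\mathcal U$ is then dispersive, which proves (a).

To prove (b), let $\gamma$ be a unit speed timelike geodesic of $g'$ and put $F=g'(Y,\dot\gamma)$. Since $1\le C|\dot\gamma|^2$ and $|F|\le C|Y||\dot\gamma|$, equation \eqref{eq:mono} gives $\dot F\ge c_1(1+F^2)$ while $\gamma$ is in $U$. Here $c_1>0$ is independent of $g'$ and $\gamma$. Hence each arc of $\gamma$ contained in $U$ has length at most $\pi/c_1$.

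We claim that there is $\delta>0$ such that a $g^0$-causal curve of $h$-length at least $1$ which starts outside $U$ has its endpoints at distance at least $\delta$. Otherwise there are $g^0$-causal curves $\gamma_k:[0,s_k]\to M$, parametrized by $h$-arclength, with $s_k\ge1$ and with both endpoints tending to some $p\notin U$. Choose a small coordinate ball around $p$ and constant closed convex cones $\Gamma,\Gamma'\subset\R^n$, with $\Gamma\setminus0\subset\operatorname{int}\Gamma'$, such that on the ball all future $g^0$-causal vectors lie in $\Gamma$ and all non-zero vectors of $\Gamma'$ are future $g^+$-timelike. For a small fixed $s\in(0,1)$ and large $k$, the vectors $\gamma_k(s)-\gamma_k(0)$ lie in $\Gamma$ and are bounded away from zero. So $\gamma_k(s)-\gamma_k(s_k)\in\Gamma'\setminus0$ for large $k$. The straight segment from $\gamma_k(s_k)$ to $\gamma_k(s)$ then completes $\gamma_k|_{[s,s_k]}$ to a closed $g^+$-causal curve. It follows that $\gamma_k(s_k)\in A$, hence $p\in A$, a contradiction.

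Let $m$ be the largest cardinality of a subset of $M$ whose points are at mutual distance at least $\delta$. Parametrize a segment of $\gamma$ by $h$-arclength. By the claim, the parameters at which it lies outside $U$ are covered by at most $m$ intervals of length $2$. The rest of the segment consists of at most $m+1$ arcs in $U$. Its Lorentzian length is therefore at most $L=2m\sqrt C+(m+1)\pi/c_1$.
\end{proof}

\subsection{Round functions and models}
We write $(\tau,w)$ for the points of $\Sph^1\times\R^{n-1}$. The letter $D$ denotes a diagonal matrix of size $n-1$ with entries $\pm1$, and we set $q_D(w)=\langle Dw,w\rangle$.

A smooth function $f$ on an $n$-manifold will be called \emph{round} if its critical set consists of finitely many circles $c_j$, lying on distinct levels $a_j$, and each $c_j$ has a relatively compact neighborhood $\Sph^1\times\{|w|<\delta\}$ on which $f=a_j+q_{D_j}(w)$. We call $D_j$ the \emph{type} of $c_j$.

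A \emph{round handle} is a copy of $\Sph^1\times\mathbb D^k\times\mathbb D^{n-1-k}$, attached along $\Sph^1\times\partial\mathbb D^k\times\mathbb D^{n-1-k}$. A manifold built by attaching round handles one after another has a round function which is constant on the boundary and whose critical circles are the cores $\Sph^1\times\{0\}$, with the normal form above in the coordinates of the handles. It is obtained by taking the product with $\Sph^1$ of the local construction for ordinary handles \cite[Theorem 3.12]{Mi}.

We now describe the Lorentzian manifolds that will replace the neighborhoods of the critical circles.

\begin{defin}\label{def:model}
A \emph{model of type $D$} is a Lorentzian $n$-manifold $(N,g)$, together with an identification of the complement of a compact set with $\Sph^1\times\{|w|>R_0\}$, such that:
\begin{itemize}
\item[(i)] the sets $N_r=N\setminus\{|w|>r\}$, $r>R_0$, are compact;
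\item[(ii)] for some $C>0$ and $R>R_0$, all future causal vectors $v$ based on $\{|w|\ge R\}$ satisfy
\begin{equation}\label{eq:model}
\big|\dd(|w|^2)(v)\big|<C\,\dd q_D(v).
\end{equation}
\end{itemize}
\end{defin}

Reversing the time orientation turns a model of type $D$ into one of type $-D$, and preserves dispersiveness. Note also that \eqref{eq:model} holds, with $C=2$ and $R$ large, whenever the future causal vectors can be normalized so that
\begin{equation}\label{eq:linear}
\dd w(v)=Dw+O(1)
\end{equation}
uniformly. For instance, the metric
\begin{equation}\label{eq:standard}
g_D=-\dd\tau^2+|\dd w-Dw\,\dd\tau|^2
\end{equation}
on $\Sph^1\times\R^{n-1}$, time-oriented by $\dd\tau>0$, is a model of type $D$, and $q_D$ is temporal on $\{|w|>1\}$. This model is not dispersive, because $\{w=0\}$ is a periodic timelike geodesic.

\begin{lem}\label{lem:confine}
Let $(N,g)$ be a model and let $\rho>R\sqrt{1+2C}$. Consider $g$, or any widening of $g$ which satisfies \eqref{eq:model}. A causal curve in $\{|w|\ge R\}$ which starts on $\{|w|=R\}$, and along which $q_D\le R^2$, stays in $\{|w|<\rho\}$. Every closed causal curve lies in the interior of $N_\rho$.
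\end{lem}
\begin{proof}
Along a curve as in the first assertion, $q_D$ increases by at most $2R^2$. Integrating \eqref{eq:model} gives $|w|^2\le R^2+2CR^2$. Since $q_D$ is temporal on $\{|w|\ge R\}$, a closed causal curve meets $N_R$. Each of its maximal arcs outside $N_R$ begins and ends on $\{|w|=R\}$, so $q_D\le R^2$ along the arc and the first assertion applies.
\end{proof}

Let $f$ be a round function on $M$, and for each critical circle $c_j$ let $(N^j,g_j)$ be a model of type $D_j$. Choose $C$, $R$ and $\rho$ common to all these models. For small $\varepsilon>0$, let $M'$ be obtained from $M$ by removing the tubes $\{|w|<\varepsilon R\}$ around the $c_j$ and gluing in the $N^j_R$ by $(\tau,w)\mapsto(\tau,\varepsilon w)$. Through the same map we regard the $N^j_{2\rho}$ as disjoint subsets of $M'$. If each $N^j$ is $\Sph^1\times\R^{n-1}$ with its standard coordinates, then $M'=M$.

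\begin{prop}\label{prop:glue}
For all small $\varepsilon$, the manifold $M'$ has a Lorentzian metric $g$, equal to $g_j$ near $N^j_\rho$, such that every closed causal curve lies in one of the $N^j_\rho$. If all the models are dispersive, so is $g$. If a metric for which $f$ is temporal is given outside a compact subset of $M$, then $g$ can be chosen equal to it outside a larger compact set.
\end{prop}
\begin{proof}
Number the circles so that $a_1<a_2<\cdots$, and take $\varepsilon$ so small that $2\varepsilon^2R^2<a_{j+1}-a_j$ for all $j$. Let $W=M'\setminus\bigcup_j\operatorname{int}N^j_R$. The function $f$ is defined on $W$ and has no critical points there. On $W\cap N^j_{2\rho}$ it equals $a_j+\varepsilon^2q_{D_j}$ in the coordinates of the model, so it is temporal for $g_j$. Lemma~\ref{lem:extend} gives a metric $g$ on $M'$, equal to $g_j$ near $N^j_\rho$ and with the prescribed behavior at infinity, for which $f$ is temporal on $W$.

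Choose a widening $g^+$ for which $f$ is still temporal on $W$ and \eqref{eq:model} still holds on each $W\cap N^j_\rho$. Let $\gamma$ be a closed $g^+$-causal curve. It cannot be contained in $W$. If an arc of $\gamma$ in $W$ goes from $\partial N^i_R$ to $\partial N^j_R$, then $i\le j$, because $f$ increases along the arc and $|f-a_k|\le\varepsilon^2R^2$ on $\partial N^k_R$. Since $\gamma$ is closed, it meets exactly one $N^j_R$. Each of its maximal arcs outside $N^j_R$ begins and ends on $\partial N^j_R$, and so satisfies $f\le a_j+\varepsilon^2R^2$. As long as such an arc is in $N^j_\rho$, this reads $q_{D_j}\le R^2$, and the estimate of Lemma~\ref{lem:confine} shows that it never reaches $\partial N^j_\rho$. Thus $\gamma\subset N^j_\rho$.

Suppose that the models are dispersive, with data $(g_j^+,A_j,Y_j)$. We may require in addition that the future $g^+$-causal vectors based on $N^j_\rho$ be future $g_j^+$-timelike. Then Definition~\ref{def:disp} holds with $A=\bigcup_j(A_j\cap N^j_\rho)$ and any field $Y$ equal to $Y_j$ near each $N^j_\rho$.
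\end{proof}

\subsection{Models on the figure-eight knot complement}
Let $\Phi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Choose orthonormal linear coordinates on $\R^2$ in which $\Phi(u_1,u_2)=(e^{2\ell}u_1,e^{-2\ell}u_2)$, with $\ell>0$. The length of the circle has played no role so far, and we take $\Sph^1=\R/\ell\mathbb Z$. Let $S$ be the quotient of $\mathbb T^2\times\R$ by $(p,\theta)\mapsto(\Phi p,\theta+\ell)$, let $c\subset S$ be the circle $\{p=0\}$, and put
\[Q=S\setminus c.\]
It is classical that $Q$ is the complement of the figure-eight knot in $\Sph^3$, the levels of $\theta$ being Seifert surfaces \cite[Chapter 5]{BZ}. The functions $\theta\in\Sph^1$, $\xi=e^{-2\theta}u_1$ and $\eta=e^{2\theta}u_2$ are coordinates on a tube around $c$. On the end of $Q$ we define coordinates $(\tau,r,\varphi)$, with $r$ large, by
\begin{equation}\label{eq:end}
\xi=r^{-2}\cos\varphi,\qquad\eta=r^{-1}\sin\varphi,\qquad\theta=\tau+\log r,
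\end{equation}
and we set $w=(r\cos\varphi,r\sin\varphi)$.

\begin{prop}\label{prop:eight}
For each $D=\operatorname{diag}(d_1,d_2)$, $d_i=\pm1$, there is a Lorentzian metric on $Q$ which makes it a dispersive model of type $D$, with end coordinates $(\tau,w)$.
\end{prop}
\begin{proof}
\emph{Step 1: the field $Y$.} Let $\psi:[0,\infty)\to[0,1]$ be a smooth non-increasing function, equal to $1$ near $0$ and with small support, and put
\[F(\xi,\eta)=\big(2-3\psi(\xi^2+\eta^2)\big)\eta.\]
In the coordinates $(\theta,\xi,\eta)$ of the tube define
\[Y=\partial_\theta-2\xi\,\partial_\xi+F\,\partial_\eta,\qquad\alpha=\dd\xi+2\xi\,\dd\theta,\qquad\beta=\dd\eta-F\,\dd\theta.\]
Outside the support of $\psi$, the field $Y$ generates the flow $(p,\theta)\mapsto(p,\theta+t)$, and we have $\alpha=e^{-2\theta}\dd u_1$ and $\beta=e^{2\theta}\dd u_2$. These expressions extend $Y$, $\alpha$ and $\beta$ to $S$, and $(\dd\theta,\alpha,\beta)$ is a coframe. A direct computation gives
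\begin{equation}\label{eq:lie}
\Lie_Y\dd\theta=0,\qquad\Lie_Y\alpha=-2\alpha,\qquad\Lie_Y\beta=m\beta+b\alpha,
\end{equation}
where $(m,b)=(\partial_\eta F,\partial_\xi F)$ in the tube and $(m,b)=(2,0)$ elsewhere. Since $\partial_\eta F=2-3\psi-6\eta^2\psi'$, we have $m\ge-1$ everywhere.

For large $r$ we have $F=-\eta$, and in the coordinates \eqref{eq:end}
\begin{equation}\label{eq:forms}
\begin{aligned}
Y&=r\partial_r,&\alpha&=r^{-2}(2\cos\varphi\,\dd\tau-\sin\varphi\,\dd\varphi),\\
\dd\theta&=\dd\tau+\dd r/r,\qquad&\beta&=r^{-1}(\sin\varphi\,\dd\tau+\cos\varphi\,\dd\varphi).
\end{aligned}
\end{equation}

\emph{Step 2: the time direction.} Regard $Dw$ as a linear vector field in the $w$-plane, and for large $r$ put
\[Z_0=3\cos\varphi\,\partial_\tau+Dw-\tfrac12\sin\varphi\,\partial_\varphi.\]
This field commutes with $Y$. Since $\dd\varphi(Dw)=(d_2-d_1)\sin\varphi\cos\varphi$,
\[r^2\alpha(Z_0)=6\cos^2\varphi+\tfrac12\sin^2\varphi-(d_2-d_1)\sin^2\varphi\cos\varphi\ge2\cos^2\varphi+\tfrac14\sin^2\varphi>0.\]
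Moreover $|\partial_\varphi q_D|\le2r^2$, so that
\begin{equation}\label{eq:Z0}
\dd q_D(Z_0)\ge r^2,\qquad|\dd(r^2)(Z_0)|\le2r^2.
\end{equation}
As $\alpha$ never vanishes, a partition of unity gives a vector field $Z$ on $Q$ with $\alpha(Z)=1$ everywhere and $Z=Z_0/\alpha(Z_0)$ for large $r$. There we have $[Y,Z]=2Z$.

\emph{Step 3: the metric.} Put $\omega_1=\dd\theta-\dd\theta(Z)\alpha$ and $\omega_2=\beta-\beta(Z)\alpha$. Then $(\alpha,\omega_1,\omega_2)$ is a coframe on $Q$, and by \eqref{eq:lie}
\[\Lie_Y\omega_1=b_1\alpha,\qquad\Lie_Y\omega_2=m\omega_2+b_2\alpha\]
for some functions $b_1,b_2$. Evaluating on $Z$ gives $b_i=-\omega_i([Y,Z])$, so these functions have compact support. Choose $\epsilon>0$ with $\epsilon\,(b_1^2+b_2^2)^{1/2}\le\frac12$, and let
\[g=-\alpha^2+\epsilon^2(\omega_1^2+\omega_2^2),\]
time-oriented by $Z$. On causal vectors we have $\alpha\ne0$ and $\epsilon^2(\omega_1^2+\omega_2^2)\le\alpha^2$, hence
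\begin{equation}\label{eq:positive}
\tfrac12\Lie_Yg=2\alpha^2+\epsilon^2m\,\omega_2^2+\epsilon^2\alpha\,(b_1\omega_1+b_2\omega_2)\ge\tfrac12\alpha^2>0.
\end{equation}

\emph{Step 4: the cones at infinity.} Let $v$ be future causal, normalized by $\alpha(v)=\alpha(Z_0)=O(r^{-2})$, and let $v'=v-Z_0$. Then $\alpha(v')=0$, while $\dd\theta(v')=\omega_1(v)$ and $\beta(v')=\omega_2(v)$ are $O(r^{-2})$. By \eqref{eq:forms},
\[2\cos\varphi\,\dd\tau(v')-\sin\varphi\,\dd\varphi(v')=0,\qquad\sin\varphi\,\dd\tau(v')+\cos\varphi\,\dd\varphi(v')=O(r^{-1}).\]
The determinant of this system is $1+\cos^2\varphi$. So $\dd\tau(v')$ and $\dd\varphi(v')$ are $O(r^{-1})$, and so is $\dd r(v')/r=\dd\theta(v')-\dd\tau(v')$. Together with \eqref{eq:Z0}, this gives
\[\dd q_D(v)\ge r^2-O(r),\qquad|\dd(r^2)(v)|\le2r^2+O(r).\]
Thus \eqref{eq:model} holds with $C=3$ and $R$ large. By Lemmas~\ref{lem:wide} and \ref{lem:confine}, the closed causal curves of some widening lie in a compact set $Q_\rho$. By \eqref{eq:positive}, the model is dispersive.
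\end{proof}

Inserting $Q$ at a critical circle usually changes the manifold, but not always. We call a critical circle of a round function on a $3$-manifold \emph{trivial} if it bounds an embedded disc which, near its boundary, is the product of $\Sph^1$ with a radial segment of the $w$-plane.

\begin{lem}\label{lem:surgery}
Let a trivial critical circle in $M$ bound such a disc, and let $B$ be a closed ball containing the disc in its interior. Replacing a thin tube around the circle by $Q_R$ yields a manifold diffeomorphic to $M$, by a diffeomorphism which is the identity outside $B$.
\end{lem}
\begin{proof}
Let $\mu$ and $\lambda$ be the classes in $H_1(\partial Q_R)$ of the $\tau$-circle and of the $\varphi$-circle. We first check that $\mu$ is the meridian of the figure-eight knot. By \eqref{eq:end}, $\mu$ is represented by a circle on which $\xi$ and $\eta$ are constant, and $\lambda$ bounds a Seifert surface. The meridian is therefore $\mu+k\lambda$ for some integer $k$. The rotation by $\pi/2$ preserves $\mathbb Z^2$ and conjugates $\Phi$ to $\Phi^{-1}$. Hence $(u_1,u_2,\theta)\mapsto(-u_2,u_1,-\theta)$ induces a diffeomorphism of $Q$. Near $c$ it reads $(\theta,\xi,\eta)\mapsto(-\theta,-\eta,\xi)$, so it sends $\mu+k\lambda$ to $-\mu+k\lambda$. By the theorem of Gordon and Luecke \cite{GL}, the meridian is the only slope on the exterior of a non-trivial knot whose Dehn filling is $\Sph^3$. Thus $k=0$.

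Now complete $B$ to a $3$-sphere by adding a ball $B'$. The complement of the tube in this sphere is a solid torus whose meridian is the $\tau$-circle. Replacing the tube by $Q_R$ produces the Dehn filling of $Q_R$ along $\mu$, which is $\Sph^3$. So $B$ has been replaced by the complement of the interior of $B'$ in a $3$-sphere, which is again a ball. The lemma follows, since every diffeomorphism of $\Sph^2$ extends over the ball.
\end{proof}

\subsection{Dispersive models on solid tori}
The next decomposition is one of those which occur in the work of Morgan \cite{Mo} and Wada \cite{Wa} on non-singular Morse--Smale flows. We give the construction because we need the two discs.

\begin{lem}\label{lem:round}
There is a round function on $\Sph^1\times\R^2$, equal to $|w|^2$ outside a compact set, with exactly two critical circles: $c_0$, of type $I=\operatorname{diag}(1,1)$, and $c_1$, of type $\operatorname{diag}(-1,1)$. Both are trivial, and the disc bounded by $c_1$ can be chosen disjoint from $c_0$.
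\end{lem}
\begin{proof}
Let $V_0=\Sph^1\times\mathbb D^2$, with core $c_0$. In $\partial V_0$ choose an annulus $E_0=\Sph^1\times(\text{arc})$, a closed disc $\Delta$ disjoint from $E_0$, and an annulus $E_1$ in the interior of $\Delta$. Attach the round handle $H=\Sph^1\times[-1,1]\times[-1,1]$ by gluing $\Sph^1\times\{-1\}\times[-1,1]$ to $E_0$ and $\Sph^1\times\{1\}\times[-1,1]$ to $E_1$, core to core, in such a way that $V=V_0\cup H$ is orientable. Let $c_1$ be the core of $H$.

We claim that $V$ is a solid torus. Push the interior of $\Delta$ slightly into $V_0$. The resulting disc $\Delta'$ cuts $V_0$ into a solid torus $V_0'$ and a thin ball $B$, with $E_1\subset\partial B$. Since $H$ is the product of $E_1$ with an interval, $B\cup H$ is a ball. It meets $V_0'$, after cutting along $\Delta'$, in the annulus $E_0$. It is therefore a $2$-handle attached along a longitude of $V_0'$, and the union is a ball. So $V$ is obtained from a ball by identifying two disjoint discs in its boundary. Being orientable, it is a solid torus.

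The two round handles $V_0$ and $H$ give a round function $f$ on $V$ with critical circles $c_0$ and $c_1$ of the stated types. After adding a constant, we can identify $V$ with $\Sph^1\times\{|w|\le1\}$ so that $f=|w|^2$ near the boundary, and then extend $f$ by this formula.

Let $\Delta_1$ be the union of $\Sph^1\times[0,1]\times\{0\}\subset H$ and of the disc bounded in $\Delta$ by the core of $E_1$. It is a disc bounded by $c_1$ and disjoint from $c_0$. Let $\Delta_0$ be the union of $\Delta_1$, of $\Sph^1\times[-1,0]\times\{0\}\subset H$, and of the radial annulus in $V_0$ joining the core of $E_0$ to $c_0$. It is a disc bounded by $c_0$. After being smoothed and pushed off $\partial V$, these discs show that both circles are trivial.
\end{proof}

\begin{prop}\label{prop:solid}
There is a dispersive Lorentzian metric on $\Sph^1\times\R^2$ which coincides with $g_I=-\dd\tau^2+|\dd w-w\,\dd\tau|^2$ outside a compact set.
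\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:glue} to the function of Lemma~\ref{lem:round}, with the models of Proposition~\ref{prop:eight} at $c_0$ and $c_1$ and with the metric $g_I$ at infinity. We get a dispersive metric on a manifold $M'$. By Lemma~\ref{lem:surgery}, applied in a ball disjoint from the tube around $c_0$, the manifold $M'$ is diffeomorphic to the one obtained by inserting $Q_R$ at $c_0$ only. By the same lemma, the latter is diffeomorphic to $\Sph^1\times\R^2$. Both diffeomorphisms are the identity outside a compact set.
\end{proof}

We now raise the dimension. Let $n\ge4$, write $w=(x,z)\in\R^2\times\R^{n-3}$, and let $D=I\oplus D'$. Let $g$ be any Lorentzian metric on $\Sph^1\times\R^2$ which coincides with $g_I$, time orientation included, outside a compact set. Choose a future unit timelike field $T$, equal to $\partial_\tau+\sum x_i\partial_{x_i}$ outside a compact set, and put $\vartheta=-g(T,\cdot)$. Then $g+\vartheta^2$ is positive semidefinite, and $\vartheta=\dd\tau$ at infinity. On $\Sph^1\times\R^{n-1}$ consider the Lorentzian metric
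\begin{equation}\label{eq:product}
G=g+|\zeta|^2,\qquad\zeta=\dd z-D'z\,\vartheta,
\end{equation}
time-oriented by $\vartheta>0$.

\begin{prop}\label{prop:product}
The metric $G$ makes $\Sph^1\times\R^{n-1}$, with its standard coordinates, a model of type $D$. If $g$ is dispersive, so is $G$.
\end{prop}
\begin{proof}
Let $v$ be future $G$-causal. Its projection to $\Sph^1\times\R^2$ is non-zero and future $g$-causal. Normalize $v$ by $\vartheta(v)=1$. Then $|\zeta(v)|^2\le-g(v,v)\le1$. Moreover $\dd x(v)-x$ is bounded: its norm is at most $1$ where $g=g_I$ and $\vartheta=\dd\tau$, and the rest of $\Sph^1\times\R^2$ is relatively compact. So \eqref{eq:linear} holds, and $G$ is a model.

Let $g$ be dispersive, with data $(g^+,A,Y)$. Choose a widening $G^+$ which satisfies \eqref{eq:model} and whose future causal vectors project to future $g^+$-timelike vectors. By Lemma~\ref{lem:confine}, its closed causal curves lie in the compact set $\hat A=A\times\{|z|\le\rho\}$.

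Let $\hat Y=Y+\nu\sum z_i\partial_{z_i}$, with $\nu>0$ constant. Then $\Lie_{\hat Y}\zeta=\nu\zeta-D'z\,\Lie_Y\vartheta$. The normalized causal vectors based on $\hat A$ form a compact set. On it,
\[\tfrac12\Lie_{\hat Y}G=\tfrac12\Lie_Yg+\nu|\zeta|^2-\langle\zeta,D'z\rangle\,\Lie_Y\vartheta\ge c+\nu|\zeta|^2-C'|\zeta|,\]
with constants $c,C'>0$ independent of $\nu$. This is positive if $4c\nu>C'^2$.
\end{proof}

\subsection{Proof of Theorem}
We use the following two topological results.
\begin{itemize}
\item[(A)] (Asimov \cite{As}.) A compact manifold without boundary, of dimension at least $4$ and with zero Euler characteristic, can be built by attaching round handles. Hence it has a round function.
\item[(B)] (Hilden, Lozano and Montesinos \cite{HLM}.) Every compact orientable $3$-manifold without boundary is a finite covering of $\Sph^3$ branched over the figure-eight knot.
\end{itemize}

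\begin{proof}[Proof of Theorem]
By Proposition~\ref{prop:open}, it suffices to construct one dispersive metric on $M$.

Let $n\ge4$. A matrix $D$ of size $n-1\ge3$ has two equal diagonal entries. After a permutation of the coordinates, either $D$ or $-D$ has the form $I\oplus D'$. By Propositions~\ref{prop:solid} and \ref{prop:product}, and by reversing time if necessary, $\Sph^1\times\R^{n-1}$ with its standard coordinates carries a dispersive model of every type. Insert these models at the critical circles of the function given by (A). Proposition~\ref{prop:glue} yields a dispersive metric on $M'=M$.

Let $n=3$. By (B), $M$ is the union of a finite unbranched covering $P$ of $Q_R$ and of solid tori $V_1,\dots,V_k$, one for each component of $\partial P$. Pull back to $P$ the metric of Proposition~\ref{prop:eight} with $D=-I$, together with the field $Y$. Then \eqref{eq:positive} holds on all of $P$, and $-|w|^2$ is temporal near $\partial P$. Identify each $V_i$, by any diffeomorphism, with $\Sph^1\times\{|w|\le R\}$, and give it the metric of Proposition~\ref{prop:solid}. For large $R$, the function $|w|^2$ is temporal near $\partial V_i$.

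Insert a collar $\mathbb T^2\times[0,1]$ between each $V_i$ and $P$, with coordinate $t$ equal to $0$ on $\partial V_i$. This does not change $M$. We use $|w|^2-R^2$ near $\partial V_i$ and $1+R^2-|w|^2$ near $\partial P$ to continue the coordinate $t$ across the two ends of the collar. The given metrics extend slightly beyond $\partial V_i$ and $\partial P$, and $t$ is temporal for them there. By Lemma~\ref{lem:extend} they extend to a metric on $M$ for which $t$ is temporal on the collars.

Choose a widening for which $t$ is still temporal on the collars, and whose future causal vectors on each $V_i$ are future timelike for the widening provided by Proposition~\ref{prop:solid}. The continuous function equal to $0$ on the $V_i$, to $t$ on the collars and to $1$ on $P$ is non-decreasing along causal curves, and strictly increasing inside the collars. So a closed causal curve lies in $P$ or in some $V_i$. In the second case it lies in the compact set $A_i\subset V_i$ provided by Proposition~\ref{prop:solid}. The metric is therefore dispersive, with $A=P\cup A_1\cup\dots\cup A_k$ and with any vector field extending those given on $P$ and on the $V_i$.
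\end{proof}

\section{On the number of periodic causal geodesics}\label{sec:number}

\subsection{Prescribing the number}
A compact stationary Lorentzian manifold has at least two periodic timelike geodesics \cite{FJP}. For general metrics every finite number occurs. We count geodesics with the same image only once.

\begin{lem}\label{lem:slice}
The periodic causal geodesics of the metric \eqref{eq:product} are exactly those of $g$, placed in $\{z=0\}$. The only periodic causal geodesic of the metric \eqref{eq:standard} is $\{w=0\}$.
\end{lem}
\begin{proof}
The field $X=\sum z_i\partial_{z_i}$ satisfies $\Lie_XG=2|\zeta|^2$. By \eqref{eq:mono}, $\zeta(\dot\gamma)=0$ along a periodic geodesic $\gamma$, that is, $\dot z=\vartheta(\dot\gamma)D'z$. If $\gamma$ is causal, then $\vartheta(\dot\gamma)>0$, and periodicity forces $z=0$. The slice $\{z=0\}$ is totally geodesic, being the fixed set of the isometry $z\mapsto-z$, and its induced metric is $g$. The same argument, with $(\Sph^1,-\dd\tau^2)$ in place of $(\Sph^1\times\R^2,g)$, applies to \eqref{eq:standard}.
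\end{proof}

\begin{prop}
Let $M$ be as in the Theorem. For every integer $k\ge0$ there is a Lorentzian metric on $M$ with exactly $k$ periodic causal geodesics, all of them timelike.
\end{prop}
\begin{proof}
We construct metrics $g^{(k)}$ on $\Sph^1\times\R^2$, equal to $g_I$ outside a compact set, with exactly $k$ periodic causal geodesics, all timelike. Let $g^{(0)}$ be the metric of Proposition~\ref{prop:solid}. Given $g^{(k)}$, apply Proposition~\ref{prop:glue} to the function of Lemma~\ref{lem:round}, with the model $g^{(k)}$ at $c_0$ and the model \eqref{eq:standard} at $c_1$. By that proposition and Lemma~\ref{lem:confine}, the periodic causal geodesics of the resulting metric are those of the two models. By Lemma~\ref{lem:slice}, we can take it as $g^{(k+1)}$.

Now repeat the proof of the Theorem, using $g^{(k)}$ instead of $g^{(0)}$ at one critical circle if $n\ge4$, or in one solid torus if $n=3$. Closed causal curves are confined to the pieces as before. The modified piece contains exactly $k$ periodic causal geodesics, by Lemma~\ref{lem:slice} when $n\ge4$, and the other pieces contain none.
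\end{proof}

\subsection{Some examples}
\begin{example}
The Theorem applies to $\Sph^3$ and to $\Sph^3\times\Sph^{n-3}$, $n\ge5$. This gives simply connected examples in every dimension in which compact simply connected Lorentzian manifolds exist. It also applies to the tori $\mathbb T^n$, $n\ge3$, and to all compact connected Lie groups of dimension at least three. Since $\mathcal U$ is open, the metrics can be chosen real analytic.
\end{example}

\begin{example}
The hypothesis in \cite{FJP} that the Killing field be timelike somewhere cannot be dropped, even on simply connected manifolds. Take the product of $(\Sph^3,g)$, $g\in\mathcal U$, with a round Riemannian $3$-sphere. The Hopf field of the second factor is a Killing field without zeros. A periodic causal geodesic of the product would project to a periodic causal geodesic of $g$, so there is none.
\end{example}

\section{Final results and remarks}\label{sec:final}

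\begin{rem}\label{rem:surfaces}
The Theorem is false for $n=2$, as one sees by combining known results. After passing to a finite covering, consider a time-oriented torus. By \cite{Ga2}, it contains a periodic timelike geodesic or a closed leaf $c$ of one of its two lightlike foliations. If $c$ is not a periodic geodesic, then it is incomplete, and it can be pushed to one side into a closed timelike curve \cite[Proposition 6.4.4]{HE}. This curve lies in the annulus obtained by cutting along $c$. An annulus with lightlike boundary which contains a closed timelike curve contains a periodic timelike geodesic \cite[Section 4]{Su}. Hence every compact Lorentzian surface has a periodic causal geodesic.
\end{rem}

\begin{rem}
The set $\mathcal U$ cannot be open in the $C^0$ topology. A compact Lorentzian manifold $(M,g)$ of dimension at least three contains a smooth embedded closed timelike curve $\gamma$, which we parametrize with unit speed. Since $\nabla_{\dot\gamma}\dot\gamma$ is orthogonal to $\dot\gamma$, there is a function $\phi$ with $\phi=0$ and $\operatorname{grad}\phi=-\nabla_{\dot\gamma}\dot\gamma$ along $\gamma$. Multiplying by a cutoff function, we make $\sup|\phi|$ as small as we wish. Then $\gamma$ is a periodic timelike geodesic of $e^{2\phi}g$.
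\end{rem}

\begin{rem}
Our argument leaves several questions open. It does not cover non-orientable $3$-manifolds, because it relies on (B). It does not exclude weakly closed lightlike geodesics, which are also present in the Lorentzian examples of \cite{ABZ}. By (b) our metrics are incomplete, and we do not know which manifolds carry complete metrics without periodic causal geodesics. Finally, the argument gives no control on spacelike geodesics. We do not know whether every compact simply connected Lorentzian manifold has a periodic geodesic, but by the Theorem a general existence proof would have to produce spacelike ones.
\end{rem}

\end{document}
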